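\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\wed}{wed}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Wedges, joins, and projectivity]{Wedges, joins, and the projectivity of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex is strongly combinatorially Delzant if it supports a toric manifold and all toric manifolds over it are projective. Choi and Park proved that iterated wedges of polygons have this property, and asked whether it is preserved by wedges and by joins. We prove that it is preserved by both. We also answer another of their questions by constructing a non-projective toric manifold over a wedge whose two projections are projective.
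\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A \emph{toric manifold} is a complete smooth complex toric variety. It is encoded by a complete non-singular fan, and if the cones of the fan form the simplicial complex $K$, we speak of a toric manifold \emph{over} $K$. Toric manifolds need not be projective from dimension three on \cite{Oda}, but for some $K$ projectivity is forced by the combinatorics alone. Following Choi and Park \cite{CP3}, we call $K$ \emph{strongly combinatorially Delzant}, or \emph{SCD}, if there is a toric manifold over $K$ and every toric manifold over $K$ is projective.

We are concerned with two operations on complexes. One is the \emph{join} $K\ast L$. The other is the \emph{wedge} at a vertex $v$,
\[
\wed_vK=(I\ast\lk_Kv)\cup(\partial I\ast(K\setminus v)),
\]
where $I$ is an edge with new vertices $v_1,v_2$. Iterated wedges of $K$ are denoted by $K(J)$, as in \cite{BBCG}. The invariant divisors of a toric manifold over $\wed_vK$ that correspond to $v_1$ and $v_2$ are toric manifolds over $K$, called its \emph{projections}. They underlie the classification method of \cite{CP1,CP2}.

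Let us recall the main known families of SCD complexes. Toric manifolds over a join of boundaries of simplices are generalized Bott manifolds, and hence projective \cite{Ba,Do,CMS}. Toric manifolds of Picard number at most three are projective by Kleinschmidt and Sturmfels \cite{KS}; see also \cite{CP1}. The main theorem of \cite{CP3} is that $P_m(J)$ is SCD, where $P_m$ is the boundary of an $m$-gon. These proofs go through a classification of the toric manifolds in question. Classifications have since been obtained over the cube with one vertex cut \cite{HKMP} and in Picard number four \cite{CJV}, where non-projective examples do occur.

In \cite[Question~1.3]{CP3}, Choi and Park asked whether wedges and joins of SCD complexes are always SCD. Our main result answers both parts of this question.

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be simplicial complexes, and $v$ a vertex of $K$.
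\begin{enumerate}
\item $\wed_vK$ is SCD if and only if $K$ is SCD.
\item $K\ast L$ is SCD if and only if $K$ and $L$ are SCD.
\end{enumerate}
\end{theorem}

Thus the study of SCD complexes reduces to complexes that are neither wedges nor joins. Since toric curves and surfaces are projective, and the boundary of a simplex is an iterated wedge of two points, we obtain the following.

\begin{corollary}\label{cor:main}
Every toric manifold over
\[
P_{m_1}(J_1)\ast\dots\ast P_{m_s}(J_s)\ast\partial\Delta^{n_1}\ast\dots\ast\partial\Delta^{n_t}
\]
is projective.
\end{corollary}

The case $(s,t)=(1,0)$ is the theorem of \cite{CP3}, and the case $s=0$ is that of generalized Bott manifolds.

Theorem~\ref{thm:main}(1) would be immediate if a toric manifold over a wedge were projective as soon as its two projections are. Choi and Park showed that this fails for orbifolds, and asked about the smooth case in \cite[Question~7.2]{CP1} and \cite[Question~1.2]{CP3}. It fails there too.

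\begin{theorem}\label{thm:example}
There is a non-projective toric manifold of complex dimension $4$ and Picard number $6$ over a wedge, both of whose projections are projective.
\end{theorem}

The dimension is the least possible, by Corollary~\ref{cor:main}.

Our proof of Theorem~\ref{thm:main} uses no classification. The two projections of a fan over a wedge differ by a piecewise linear map $x\mapsto x+\phi(x)u$, which we call a shear. In the plane these maps are the shifts of \cite{CP3}, and maps of the same form occur in the mutations of \cite{ACGK}. A shear can be iterated, and if $K$ is SCD then all the iterates are projective. Passing to the limit produces the convex function that we need. To a fan over a join we attach a directed graph, and the main work is to prove that it is acyclic. For joins of boundaries of simplices, acyclicity corresponds to the triangular form of the characteristic matrix found in \cite{Do,CMS}. A related relation on the edges of a product of simplices is used in \cite{CLL}.

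In Section~\ref{sec:shears} we study shears over an SCD complex. The directed graph of a fan over a join is introduced in Section~\ref{sec:join} and shown to be acyclic in Section~\ref{sec:acyclic}. Theorems~\ref{thm:main} and~\ref{thm:example} are proved in Sections~\ref{sec:proj} and~\ref{sec:example}.

\section{Shears and convex functions}\label{sec:shears}

Let $K$ be a complex of dimension $n-1$ on a vertex set $V$, supporting a toric manifold. We identify a face $\sigma$ with the cone $\R_{\ge0}^\sigma\subset\R^V$ and write $|K|$ for the union of these cones. Cones of codimension $0$ and $1$ are called \emph{chambers} and \emph{walls}. They are the nodes and edges of the \emph{dual graph} of $K$.

A \emph{frame} of $K$ is a map $\lambda\colon V\to\Q^n$ which, after a rational linear change of coordinates, lists the primitive ray generators of a complete non-singular fan over $K$. Frames that differ by such a change are identified. A frame gives a homeomorphism $|K|\to\R^n$, and words such as linear, convex and constant always refer to a frame.

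A \emph{function} is an element $\psi\in\R^V$, regarded as a function on $|K|$ that is linear on each cone. A wall $e$ between the chambers $e\cup\{p\}$ and $e\cup\{p'\}$ has a \emph{relation} $\lambda(p)+\lambda(p')+\sum_{v\in e}r_v\lambda(v)=0$. The \emph{bend} of $\psi$ at $e$ is
\[
\delta_e\psi=\psi(p)+\psi(p')+\sum_{v\in e}r_v\psi(v).
\]
If $m_e$ is a primitive equation of $e$, then $d\psi$ jumps by $(\delta_e\psi)m_e$ on crossing to the side $m_e>0$. So $\psi$ is convex if and only if all its bends are non-negative. It is \emph{strictly convex} if they are all positive, and a toric manifold is projective if and only if its fan has a strictly convex function \cite[Chapter~2]{Oda}.

A vector $u$ is \emph{tangent} to $e$ if $m_e(u)=0$, and \emph{transverse} to $e$ otherwise. We say that $\psi$ is \emph{affine along} a subspace $U$ if $d\psi|_U$ is constant. Equivalently, $\psi$ bends only at walls tangent to $U$. In this case $\psi$ becomes invariant under translation by $U$ after subtracting a linear function. By homogeneity, for any $\psi$, $x$ and $u$,
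\begin{equation}\label{eq:far}
\frac{d}{ds}\,\psi(x+su)=\psi(u)\qquad\text{for }s\gg0 .
\end{equation}

A \emph{vector field} $\xi$ is a choice of one tangent vector on each chamber. The derivative $\xi\psi$ is a function on the set of chambers. It does not depend on the frame, and neither does tangency of $\xi$ to a wall.

\begin{definition}
A \emph{shear} in the frame $\lambda$ is a pair $(u,\phi)$ of a rational vector and a rational function with $\partial_u\phi=0$. Its \emph{flow} $\xi$ is the vector field equal to $u$ in the frame $\lambda$. Its \emph{sheet} $Z$ is the union of the walls at which $\phi$ bends.
\end{definition}

The walls of $Z$ are tangent to $\xi$. The map $x\mapsto x+\phi(x)u$ is a homeomorphism, and on each chamber it is linear of determinant $1$. So if $u$ and $\phi$ are integral, which can be arranged by scaling, then $\lambda'=\lambda+\phi u$ is a frame. Whenever $\lambda'$ is a frame, we say that the shear \emph{joins} $\lambda$ and $\lambda'$. On passing from $\lambda$ to $\lambda'$, the value $w$ of a vector field and the bends of a function change by
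\begin{align}
w'&=w+(\partial_w\phi)u,\label{eq:field}\\
\delta'_e\psi&=\delta_e\psi-(\delta_e\phi)(\xi\psi).\label{eq:bend}
\end{align}
For \eqref{eq:bend}, note that the relation of $e$ evaluated on $\lambda'$ gives $(\delta_e\phi)u$. If $\delta_e\phi\ne0$, then $u$ is a combination of the vertices of $e$, with the same coefficients in both frames, and we subtract $\delta_e\phi$ times this combination. In particular, the flow and the sheet are the same whether computed in $\lambda$ or in $\lambda'$. Subtracting from $\phi$ a rational linear function that vanishes on $u$ changes none of $\xi$, $Z$ and $\lambda'$.

\begin{lemma}\label{lem:convex}
Let $K$ be SCD, and fix a frame $\lambda$. If a rational function $\phi$ is affine along a rational subspace $U$, then there is a convex $U$-invariant function $\theta$ that bends at every wall at which $\phi$ bends.
\end{lemma}

\begin{proof}
If $U=0$, take $\theta$ strictly convex. Otherwise choose a lattice vector $u\in U$ that is tangent to a wall only if all of $U$ is. We may assume that $\phi$ is integral and $U$-invariant. It suffices to solve the system
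\begin{equation}\label{eq:system}
\delta_e\theta\ge|\delta_e\phi|\ \text{ for all walls }e,\qquad
\delta_f\theta\le0\ \text{ for all walls $f$ transverse to }u,
\end{equation}
because a solution is convex and affine along $U$.

Let $\xi$ and $Z$ be the flow and the sheet of $(u,\phi)$. For each integer $t>0$, the frame $\lambda+t\phi u$ has a strictly convex function $\psi_t$. Along every flow line, $\xi\psi_t$ increases from $-\psi_t(-u)$ to $\psi_t(u)$. By scaling and subtracting a linear function in that frame, we make these two numbers $-1$ and $1$. With bends taken in $\lambda$, formula \eqref{eq:bend} gives
\[
\delta_e\psi_t>t(\delta_e\phi)(\xi\psi_t)\qquad\text{for all }e.
\]
So $\delta_e\psi_t>0$ if $e\not\subset Z$. If $f$ is transverse to $u$, then $f\not\subset Z$ and $|m_f(u)|\,\delta_f\psi_t$ is a jump of $\xi\psi_t$. Hence $0<\delta_f\psi_t\le2$.

Now let $e\subset Z$. The flow line through a generic point of $e$ runs through a sequence of walls in the hyperplane of $e$, and $\phi$ has the same bend at all of them. We have $\xi\psi_t=-1$ on the first and $\xi\psi_t=1$ on the last. So one of these two walls, say $e'$, satisfies $\delta_{e'}\psi_t>t|\delta_e\phi|$. The linear form $\delta_e-\delta_{e'}$ vanishes on all functions that are affine along $u$. It is therefore a linear combination of the forms $\delta_f$ with $f$ transverse to $u$. It follows that $\delta_e\psi_t\ge t|\delta_e\phi|-C$, where $C$ is independent of $t$.

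Thus $\psi_t/t$ satisfies \eqref{eq:system} up to an error $O(1/t)$. By Farkas' lemma, \eqref{eq:system} has an exact solution.
\end{proof}

The next lemma says that shears which depend on one another cyclically must bend over a common point.

\begin{lemma}\label{lem:star}
Let $K$ be SCD, and let $(u_l,\phi_l)$, $l\in\Z/k$, $k\ge2$, be shears in a frame $\lambda$. Suppose that $\phi_l$ is affine along $u_i$ if and only if $i\ne l-1$. Then there is a chamber such that, for every $x$ in its interior, no $\phi_l$ is affine on $x+\langle u_1,\dots,u_k\rangle$.
\end{lemma}

\begin{proof}
The hypothesis implies that the $u_l$ are linearly independent. So we may assume that all data are integral and that $\phi_l(u_i)=0$ for all $i$ and $l$. Then $\phi_l$ is invariant under $u_i$ for $i\neq l-1$. Put $f_l=\partial_{u_{l-1}}\phi_l$. By \eqref{eq:far}, it suffices to find a chamber on which all $f_l$ are non-zero.

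Suppose there is none. Take a minimal set $I$ with $\prod_{l\in I}f_l\equiv0$, and rotate the indices so that $k\in I$. For $l\notin I$, replace $\phi_l$ by an integral linear function that vanishes on $u_i$ exactly for $i\ne l-1$. Now
\[
f_1\cdots f_k\equiv0,\qquad f_1\cdots f_{k-1}\not\equiv0 .
\]
For $t\in\Z$, the map $\lambda_t=\lambda+t\sum_{l=1}^{k-1}\phi_lu_l$ is a frame, obtained by shearing along $u_{k-1},\dots,u_1$ in turn. The field $u_{k-1}$ is the same in $\lambda$ and $\lambda_t$. The field equal to $u_k$ in $\lambda_t$ is given in $\lambda$ by
\[
\eta_t=u_k+\sum_{l=1}^{k-1}(-t)^lf_1\cdots f_l\,u_l ,
\]
so $\eta_t\phi_k=0$. Fix $t$ that is not a root of any of the non-zero polynomials $m_e(\eta_t|_\sigma)$, where $e$ is a wall of a chamber $\sigma$.

By Lemma~\ref{lem:convex} in the frame $\lambda_t$, there is a convex $u_k$-invariant function $\theta$ that bends wherever $\phi_k$ does. It is not affine along $u_{k-1}$, so $\theta(u_{k-1})+\theta(-u_{k-1})>0$ by convexity. By \eqref{eq:far}, every generic line in the direction $u_{k-1}$ crosses transversally a wall $e$ at which $\theta$ bends. This wall is tangent to $\eta_t$. By the choice of $t$, the top coefficient $f_1\cdots f_{k-1}\,m_e(u_{k-1})$ vanishes on the adjacent chambers. But $f_1\cdots f_{k-1}$ is constant along the line. Hence it vanishes identically, a contradiction.
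\end{proof}

\section{Fans over a join}\label{sec:join}

Let $\Sigma$ be a complete non-singular fan over $K\ast L$, with ray generators $\Lambda(v)$. For each chamber $\tau$ of $L$, the quotient by the span of $\tau$ gives a frame $\lambda_\tau$ of $K$.

Let $j$ be a wall of $L$ between $\tau=j\cup\{a\}$ and $\tau'=j\cup\{a'\}$, and work modulo the span of $j$. By the relation of the wall $\sigma\cup j$ of $\Sigma$, the vector $u_j=\Lambda(a)+\Lambda(a')$ lies in the span of every chamber $\sigma$ of $K$. Choose an integral linear form $\mu$ with $\mu(\Lambda(a))=1$ and $\mu(\Lambda(a'))=-1$, and let $\phi_j$ be the function $\mu\circ\Lambda$ on $K$. Identifying both quotients with $\ker\mu$, we have
\[
\lambda_\tau=\Lambda-\phi_j\Lambda(a),\qquad
\lambda_{\tau'}=\Lambda+\phi_j\Lambda(a')=\lambda_\tau+\phi_ju_j .
\]
Applying $\mu$ to the expansion of $u_j$ in the vertices of $\sigma$ gives $\partial_{u_j}\phi_j=0$. So $(u_j,\phi_j)$ is a shear joining $\lambda_\tau$ and $\lambda_{\tau'}$. We write $\xi_j$ and $Z_j$ for its flow and sheet. They do not depend on $\mu$, and the coefficients of $\xi_j$ on $\sigma$ are those of the expansion just used. If a function $\theta$ on $K$ is extended by zero on the vertices of $L$, then its bends on $\Sigma$ are
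\begin{equation}\label{eq:extend}
\delta_{e\cup\tau}\theta=\delta_e\theta\ \text{ in the frame }\lambda_\tau,\qquad
\delta_{\sigma\cup j}\theta=-\xi_j\theta\ \text{ on }\sigma .
\end{equation}
Symmetrically, a chamber $\sigma$ of $K$ gives a frame $\lambda_\sigma$ of $L$, and a wall $e$ of $K$ gives a flow $\xi_e$ and a sheet $Z_e$ on $|L|$.

\begin{lemma}\label{lem:arrow}
For a wall $e$ of $K$ and a wall $j$ of $L$ as above, the following are equivalent.
\begin{enumerate}
\item $e\subset Z_j$.
\item The relation of the wall $e\cup\tau$ involves the vertex $a$.
\item $\xi_e$ is transverse to $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\tau$, let $r_w$ be the coefficient of $\Lambda(w)$ in that relation. Applying $\mu$ to the relation gives $\delta_e\phi_j=-r_a$. On the other hand, the coefficients of $\xi_e$ on $\tau$ are the numbers $-r_w$.
\end{proof}

\begin{definition}
The directed graph $\Gamma$ of $\Sigma$ has the walls of $K$ and the walls of $L$ as vertices. It has an arrow $e\to j$ when the conditions of Lemma~\ref{lem:arrow} hold, and an arrow $j\to e$ when they hold with $K$ and $L$ exchanged.
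\end{definition}

Thus the predecessors of a wall make up its sheet, and its successors are the walls transverse to its flow. In particular, $\Gamma$ has no cycle of length two. For faces $\gamma\in K$ and $\gamma'\in L$, the quotient of $\Sigma$ by $\gamma\cup\gamma'$ is a fan over $\lk\gamma\ast\lk\gamma'$. By condition (2), its graph is the subgraph of $\Gamma$ induced on the walls that contain $\gamma$ or $\gamma'$, respectively.

For subgraphs $S$ and $T$ of the dual graphs of $K$ and $L$, let $\Gamma(S,T)$ be the subgraph of $\Gamma$ induced on their walls. We write $K$ for $S$ when $S$ is the whole dual graph.

\begin{lemma}\label{lem:flag}
Let $S$ and $T$ be connected with $\Gamma(S,T)$ acyclic, and let $R$ be a set of vertices of $\Gamma(S,T)$ closed under successors. On each chamber of $S$, let $D_R$ be the span of the flows $\xi_j$ with $j\in R\cap T$.
\begin{enumerate}
\item For each wall $g$ of $T$, either $\xi_g\in D_R$, or all walls of $Z_g$ in $S$ are tangent to $D_R$.
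\item In each frame $\lambda_\tau$ with $\tau\in T$, the subspace $D_R$ is the same on all chambers of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in R$, then $\xi_g\in D_R$. If $g\notin R$, then a wall of $Z_g$ in $S$ is not in $R$, so it has no predecessor in $R$. This proves (1).

We prove (2) by induction on $|R|$. Remove from $R$ an element $i$ that has no predecessor in $R$. If $i\in S$, this does not change $D_R$. If $i\in T$, then by induction $D_R$ is constant in the frame at an end of $i$. Now suppose that $D_R$ is constant in the frame at one end of a wall $g$ of $T$. By (1), either $u_g\in D_R$, or $d\phi_g|_{D_R}$ is constant on $S$. In both cases \eqref{eq:field} shows that $D_R$ is constant in the frame at the other end. Since $T$ is connected, (2) follows.
\end{proof}

\section{The Acyclicity}\label{sec:acyclic}

This section is devoted to the following result.

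\begin{proposition}\label{prop:acyclic}
If $K$ and $L$ are SCD, then the graph $\Gamma$ of every complete non-singular fan over $K\ast L$ is acyclic.
\end{proposition}

We shall move a hypothetical cycle into the join of two small links, where it contradicts non-singularity. Lemma~\ref{lem:star} is the tool for this, but it concerns shears in a single frame, whereas the shears of a cycle live in different frames. The next two lemmas deal with this difficulty.

A \emph{tree of shears} on $K$ is a finite tree with a frame at each node and, for each edge $j$, a shear joining the frames at its ends. We write $i\Rightarrow j$ if $\xi_i$ is transverse to some wall of $Z_j$, and call the tree \emph{cyclic} if this relation has a cycle.

\begin{definition}
Given $O\subset|K|$, call an edge $j$ \emph{active} if $Z_j$ meets $O$. The set $O$ is a \emph{slice} of the tree if, in one of its frames,
\begin{enumerate}[(S1)]
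\item $O$ is an affine subspace of positive dimension, transverse to all cones, and
\item the direction space of $O$ is the span of the values that the flows of the active edges take on the chambers meeting $O$.
\end{enumerate}
\end{definition}

These conditions then hold in every frame of the tree. Indeed, an active shear maps $O$ to itself and changes the values by multiples of its own flow, while an inactive shear is affine on $O$. By transversality, $j$ is active if and only if $\phi_j|_O$ is not affine in the frames at the ends of $j$.

\begin{lemma}\label{lem:slice}
If $K$ is SCD, then every cyclic tree of shears on $K$ has a slice.
\end{lemma}

\begin{proof}
Suppose first that some edges at one node form a cycle. A shortest such cycle satisfies the hypothesis of Lemma~\ref{lem:star}. Take a generic point $x$ of the chamber given there, and let $U$ be the span of the vectors $u_l$ of the cycle. All edges of the cycle are active on $x+U$. Enlarge $U$ repeatedly by adding the values on $x+U$ of the flows active on $x+U$. When this stops, (S2) holds. Only finitely many subspaces $U$ can arise, so (S1) holds for generic $x$.

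In general, fix a root and use induction on the sum of the distances of the nodes from the root. If all edges contain the root, we are in the first case. Otherwise let $j$ be the edge to a leaf at distance at least two. Let $\lambda$ be the frame at its other end, and let $f$ be the edge leading from there towards the root. By the first case, we may assume that $j\Rightarrow f$ and $f\Rightarrow j$ do not both hold.

Subtracting linear functions, we arrange that $\phi_f(u_j)=\phi_j(u_f)=0$ in the frame $\lambda$. (This is automatic if $u_j$ and $u_f$ are non-zero and parallel.) Let $\lambda'=\lambda+\phi_fu_f$ be the frame at the other end of $f$. Each of the vectors $u_j,u_f$ represents the same point of $|K|$ in $\lambda$ and in $\lambda'$. Put
\[
g=\xi_j\phi_f,\qquad h=\xi_f\phi_j .
\]
By \eqref{eq:far}, $g\not\equiv0$ if and only if $j\Rightarrow f$, and $h\not\equiv0$ if and only if $f\Rightarrow j$. So one of $g,h$ vanishes identically. The field equal to $u_j$ in $\lambda'$, and the bends of $\phi_j$ in $\lambda'$, are
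\begin{equation}\label{eq:slide}
\xi'_j=\xi_j-g\,\xi_f,\qquad \delta'_e\phi_j=\delta_e\phi_j-h\,\delta_e\phi_f .
\end{equation}
Since $\xi_j'\phi_j=-gh=0$, the pair $(u_j,\phi_j)$ is also a shear in $\lambda'$. Form a new tree by attaching the edge $j$, with this shear suitably scaled, to the node of $\lambda'$ instead of the node of $\lambda$.

As $g=\xi'_j\phi_f$, the arrows between $j$ and $f$ are unchanged. By \eqref{eq:slide}, an arrow $j\Rightarrow i$ can be lost only if $j\Rightarrow f\Rightarrow i$, and an arrow $i\Rightarrow j$ only if $i\Rightarrow f\Rightarrow j$. So the new tree is cyclic, and it has a slice $O$ by induction. We check that $O$ is a slice of the old tree.

Suppose that $f$ is inactive. By \eqref{eq:slide}, $j$ is active in both trees or in neither. If it is active, then $O$ is a union of lines of $\xi_j'$, and $\phi_f$ is affine on them. So $g=0$ on $O$ by \eqref{eq:far}, and $\xi_j=\xi_j'$ on $O$.

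Suppose that $f$ is active, so that $O$ is a union of lines of $\xi_f$. If $\phi_j|_O$ is affine in $\lambda$ or in $\lambda'$, then $h=0$ on $O$ by \eqref{eq:far}, and so $\phi_j|_O$ is affine in both. Again $j$ is active in both trees or in neither. Moreover, $\xi_j$ and $\xi_j'$ differ by multiples of the active flow $\xi_f$.

In both cases (S2) holds for the old tree.
\end{proof}

Next we find a point of a slice at which the sheets of a cycle meet. Let $O$ be a slice or the whole of $|K|$, and let $d=\dim O$. The \emph{cells} of $O$ are its intersections with the relative interiors of cones. A non-empty cell has the same codimension in $O$ as its cone has in $|K|$.

\begin{definition}
A \emph{ladder} on $O$ consists of shears with functions $\phi_l$, flows $\xi_l$ and sheets $Z_l$ for $0\le l<d$, each in its own frame, together with partitions $\cF_0,\dots,\cF_d$ of $O$, each refining the previous one. We require that every $Z_l$ meets $O$, and that
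\begin{enumerate}[(L1)]
\item in each of these frames, $O$ is an affine space and $\cF_l$ consists of parallel affine subspaces of codimension $l$, called \emph{leaves};
\item $\xi_l$ is tangent to $\cF_l$ but not to $\cF_{l+1}$;
\item for $1\le l<d$, the walls of $Z_l$ that meet $O$ are tangent to $\cF_l$.
\end{enumerate}
We put $\phi_d=\phi_0$ and $Z_d=Z_0$. For a sequence $0=l_0<l_1<\dots<l_k=l$, let $W$ be the set of points of $O$ that lie, for each $i=1,\dots,k$, on a wall of $Z_{l_i}$ transverse to $\xi_{l_{i-1}}$. The sequence is a \emph{route to $l$ of length $k$} if $W$ is non-empty and has codimension at most $k$ in $O$.
\end{definition}

The set $W$ is a union of cells. It is also a union of leaves of $\cF_l$. Indeed, $Z_{l_i}\cap O$ is a union of such leaves by (L3), and so is its part transverse to $\xi_{l_{i-1}}$, as one sees in the frame where $\xi_{l_{i-1}}$ is constant.

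\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item Every ladder has a route to $d$.
\item Suppose that $O=|K|$, that $Z_l$ has a wall transverse to $\xi_{l-1}$ for each $1\le l\le d$, and that there is no route to $d$ of length less than $d$. Then there is a homeomorphism $\R^d\to|K|$, commuting with positive scalars, that takes the hyperplane $\{s_l=0\}$ to $Z_l$ for $1\le l\le d$. Moreover, every wall of $Z_l$ is transverse to $\xi_{l-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction that there is a route to each $l$, and that the least lengths $k_l$ of such routes satisfy
\begin{equation}\label{eq:length}
k_l\le1+\max_{a<l}k_a\qquad(1\le l\le d).
\end{equation}
The trivial sequence is a route to $0$, with $W=O$.

For each $a<l$, fix a shortest route to $a$, with set $W_a$. Call a line of $\xi_a$ \emph{good} if it meets only cells of codimension at most $k_a+1$. The other lines sweep out a polyhedral set of codimension at least $k_a+1$. So we can choose a leaf $O_a\subset W_a$ of $\cF_a$ in which the good lines are dense. If a good line in $O_a$ meets a wall of $Z_l$ transverse to $\xi_a$, then appending $l$ gives a route of length $k_a+1$. We must show that this happens for some $a<l$.

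Let $A$ be the closure of the set where $d(\phi_l|_O)$, taken in the frame of $\phi_l$, has one of its values. Then $A$ is the closure of its interior, $\varnothing\ne A\ne O$, and $\partial A\subset Z_l$. By (L3), $A$ is a union of leaves of $\cF_l$.

\smallskip
\noindent\emph{Claim.} Let $b\le l$. Suppose that for all $a<b$, no good line in $O_a$ meets a wall of $Z_l$ transverse to $\xi_a$. Then $A\cap O_a$ is a union of lines of $\xi_a$ for all $a<b$. Moreover, for any leaf $O'$ of $\cF_b$ there is a homeomorphism $O\to\R^b\times O'$ that takes $A$ to $\R^b\times(A\cap O')$, and takes the leaves of $\cF_b,\dots,\cF_d$ to sets of the form $\{\text{point}\}\times\text{leaf}$.

\smallskip
We construct these homeomorphisms inductively so that they are the identity on $O'$. If one exists for some leaf, then one exists for every leaf. The case $b=0$ is trivial. Suppose that $O\cong\R^a\times O_a$ has been constructed, with $a<b$. Then $A\cap O_a$ is the closure of its interior in $O_a$.

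A good line in $O_a$ is contained in $A$ or disjoint from $A$. To see this, note that generic segments in $O$ parallel and close to a given segment of the line do not meet $Z_l$, and that $A$ is the closure of its interior. Since the good lines are dense, $A\cap O_a$ is a union of lines of $\xi_a$. Translation along these lines identifies $O_a$ with $\R\times O''$, where $O''$ is a leaf of $\cF_{a+1}$, compatibly with $A$ and with the finer partitions. This proves the claim.

\smallskip
For $b=l$, the set $A\cap O'$ is empty or all of $O'$. So the conclusion of the claim would give $A=\varnothing$ or $A=O$. Hence its hypothesis fails, which proves \eqref{eq:length} and (1).

(2) Clearly $k_l\le l$. If $k_l<l$ for some $l$, then \eqref{eq:length} gives $k_d<d$. So $k_l=l$ for all $l$. The set $W$ of the sequence $0<1<\dots<a$ contains the origin, and hence the leaf of $\cF_a$ through the origin. So this sequence is a shortest route, and we may take $O_a$ to be that leaf. Good lines are dense in it because it has codimension $a$.

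Send $(s_1,\dots,s_d)$ to the point reached from the origin by following $\xi_{d-1}$ for time $s_d$, then $\xi_{d-2}$ for time $s_{d-1}$, and so on, ending with $\xi_0$ for time $s_1$. By (L1) and (L2), this is a homeomorphism commuting with positive scalars, and the leaves of $\cF_a$ are the sets where $s_1,\dots,s_a$ are fixed.

Since $k_l=l$, the hypothesis of the claim holds with $b=l-1$. So membership in $A$ does not depend on $s_1,\dots,s_{l-1}$. It does not depend on $s_{l+1},\dots,s_d$ either, because $A$ is a union of leaves of $\cF_l$. As $A$ is a cone, it is one of the sets $\{\pm s_l\ge0\}$. This holds for every choice of $A$, so $Z_l=\{s_l=0\}$. Finally, a wall of $Z_l$ tangent to $\xi_{l-1}$ would be tangent to $\cF_{l-1}$, whereas $\{s_l=0\}$ contains no open subset of a leaf of $\cF_{l-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acyclic}]
Suppose that $\Gamma$ has a cycle. Let $r$ be the least integer for which there is a cycle such that all its walls in $K$, or all its walls in $L$, contain a common face of codimension $r$. The empty face is allowed here. By symmetry we may assume that this is a face $\gamma'$ of $L$. Put $G=\lk\gamma'$, and regard its dual graph as a subgraph of that of $L$.

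\medskip
\noindent\emph{Step 1: a cycle around a face of $K$.}
Take a shortest walk in the dual graph of $G$ whose walls, together with all walls of $K$, carry a cycle of $\Gamma$. Let $j_0$ be its last wall, and $T$ the subgraph traced by the rest of the walk. Then $\Gamma(K,T)$ is acyclic and $j_0$ has an end in $T$. The walk gives a cyclic tree of shears on $K$, which has a slice $O$ by Lemma~\ref{lem:slice}. Let $S$ be the connected graph of the chambers and walls that meet $O$.

Order the vertices of $\Gamma(S,T)$ so that all arrows go forward. The inactive walls of $T$ have no predecessors in $S$, and we put them first. For an active wall $j$ of $T$, let $D_j$ be the span of the flows of $j$ and of all later walls of $T$. It is tangent to $O$, and by Lemma~\ref{lem:flag}(2) it is constant on $O$ in each frame of $T$. By Lemma~\ref{lem:flag}(1), the shears of $T$ map cosets of $D_j$ in $O$ onto cosets. So these cosets form the same partition of $O$ in all frames of $T$.

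The walls of $Z_j$ in $S$ come before $j$, so they are tangent to $D_j$. Since $j$ is active, $D_j$ is smaller than the direction space of $O$. By (S2), $j_0$ is active, and the direction space is spanned by $\xi_{j_0}$ and the largest $D_j$. Keep only those $j$ for which $D_j$ is larger than the next of these subspaces, the last one being compared with $0$. Preceded by $j_0$, they form a ladder on $O$.

By Lemma~\ref{lem:ladder}(1) there are an integer $k$, a face $\gamma$ of $K$ with $\codim\gamma\le k$, and a cycle
\[
j_0\to e_1\to j_1\to e_2\to\dots\to j_{k-1}\to e_k\to j_k=j_0
\]
in which all $e_i$ contain $\gamma$ and $j_1,\dots,j_{k-1}$ are walls of $T$. Note that $k\ge2$. Put $F=\lk\gamma$. From now on we work with the quotient fan over $F\ast G$.

\medskip
\noindent\emph{Step 2: both links have rank $r$.}
Fix a frame $\lambda_\sigma$ of $G$. For $1\le i\le k$, let $D'_i$ be the span of the flows of $e_i$ and of the walls of $F$ that descend from $e_i$ in $\Gamma(F,T)$. Put $D'_{k+1}=0$. By Lemma~\ref{lem:flag}, with the factors exchanged, $D'_i$ is the same subspace on all chambers of $T$. We have $D'_i\supset D'_{i+1}$. The wall $j_i$ is transverse to $\xi_{e_i}$, and it is tangent to $D'_{i+1}$ because $\Gamma(F,T)$ is acyclic. Hence the equations of $j_1,\dots,j_k$ are linearly independent, and $k\le r$. The minimality of $r$ gives $r\le\codim\gamma\le k$. So $k=r=\codim\gamma$.

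The flow of a wall $e$ of $F$ is a constant vector in a frame adjacent to $e$, and the equations of $j_1,\dots,j_r$ form a basis in that frame. So $\xi_e\ne0$ if and only if $e\subset Z_{j_1}\cup\dots\cup Z_{j_r}$.

\medskip
\noindent\emph{Step 3: the sheets divide $|F|$ into orthants.}
For $1\le l<r$, let $D_l$ be the span on $|F|$ of the flows of $j_l$ and of the walls of $T$ that descend from $j_l$ in $\Gamma(F,T)$. Let $D_0$ be the whole space and $D_r=0$. For $0\le l<r$, the wall $e_{l+1}$ is tangent to $D_{l+1}$ and transverse to $\xi_{j_l}$. So the $D_l$ form a complete flag. As in Step~1, their cosets and the shears of $j_0,\dots,j_{r-1}$ form a ladder on $|F|$. A route to $r$ of length less than $r$ would contradict the minimality of $r$. By Lemma~\ref{lem:ladder}(2) and Step~2, $F$ has the following property, with $H_l=Z_{j_l}$ and indices taken modulo $r$.

\begin{quote}
$(\star)$ There is a homeomorphism from $\R^r$, commuting with positive scalars, under which the coordinate hyperplanes go to unions of walls $H_1,\dots,H_r$. A wall has non-zero flow if and only if it lies in some $H_l$. For each $l$ there is a wall $j$ of the other factor such that $e\to j\to e'$ for all walls $e\subset H_l$ and $e'\subset H_{l+1}$.
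\end{quote}

\medskip
\noindent\emph{Step 4: the contradiction.}
Fix chambers $\sigma_0$ of $F$ and $\tau_0$ of $G$, and split the ambient space as the direct sum of their spans. The ray generators of $F$ have the form $(x,c(x))$, where $x$ is their position in the frame $\lambda_{\tau_0}$. Those of $G$ have the form $(b(y),y)$, where $y$ is their position in $\lambda_{\sigma_0}$. Extend $c$ and $b$ to piecewise linear maps, with linear parts $C_\sigma$ and $B_\tau$ on the chambers. Then $C_{\sigma_0}=0$ and $B_{\tau_0}=0$.

The frame $\lambda_\tau$ is $x-B_\tau c(x)$. It is obtained from $\lambda_{\tau_0}$ by shears, so this map has constant Jacobian. It is the identity on $\sigma_0$. Therefore
\begin{equation}\label{eq:det}
\det(I-B_\tau C_\sigma)=1\qquad\text{for all }\sigma,\tau .
\end{equation}
Likewise, $\lambda_\sigma$ is $y-C_\sigma b(y)$. Across a wall of $F$ with equation $m$, the map $C_\sigma$ jumps by some $w\otimes m$, and the shear of that wall is $(w,-m\circ b)$.

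By $(\star)$, $C_\sigma$ is constant on each of the orthants cut out by the $H_l$. Let $Q$ be the orthant containing $\sigma_0$. On leaving $Q$ through any wall of the side $Q\cap H_l$, the jump is the same non-zero map $w_l\otimes m_l$. So, in the frame $y$, all walls of this side have flow $w_l$, and their sheet is the bend locus of $\beta_l=m_l\circ b$. In particular, they all have the same arrows in $\Gamma$.

Any $r-1$ sides of $Q$ contain a common ray of $F$, and each of them has a wall containing that ray. By the minimality of $r$, no cycle has all its $F$-walls in $r-1$ of the sides. So the cycle through the $r$ sides given by $(\star)$ has no shortcut. This means that $\beta_l$ is affine along $w_i$ if and only if $i\ne l-1$. Consequently the $w_l$ form a basis, and in the dual coordinates $y_l$ we have
\[
\beta_l=a_l|y_{l-1}|+\text{linear},\qquad a_l\ne0 .
\]
The $\beta_l$ are independent modulo linear functions, so the $m_l$ form a basis. If $(u_l)$ is the dual basis, then
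\[
b(y)=\sum_l a_l|y_{l-1}|\,u_l+\text{linear}.
\]

It follows that $G$ also has property $(\star)$. Its hyperplanes are $\{y_l=0\}$, and any wall of $Q\cap H_{l+1}$ links $\{y_l=0\}$ to $\{y_{l+1}=0\}$. The definition of $r$ is symmetric, so we can repeat the argument with $F$ and $G$ exchanged. We find that $c$ has the same form as $b$. Thus the $H_l$ are linear hyperplanes in the frame $x$, and the jump of $C_\sigma$ is constant along each of them. For $\sigma$ in the orthant opposite to $Q$, and $\tau$ in the orthant opposite to that of $\tau_0$, we obtain
\[
C_\sigma=\sum_lw_l\otimes m_l,\qquad
B_\tau=\sum_l\alpha_l\,u_l\otimes y_{l-1},\qquad \alpha_l=\pm2a_l .
\]
Then $B_\tau C_\sigma u_l=\alpha_{l+1}u_{l+1}$, and $\det(I-B_\tau C_\sigma)=1-\alpha_1\cdots\alpha_r\neq1$. This contradicts \eqref{eq:det}.
\end{proof}

\section{The Projectivity: a proof of Theorem~\ref{thm:main}}\label{sec:proj}

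\begin{proposition}\label{prop:join}
If $K$ and $L$ are SCD, then every complete non-singular fan $\Sigma$ over $K\ast L$ has a strictly convex function.
\end{proposition}

\begin{proof}
Say that the walls $e\cup\tau$ and $\sigma\cup j$ of $\Sigma$ have \emph{type} $e$ and $j$, respectively. Consider pairs $(\Psi,R)$ such that $R$ is a set of vertices of $\Gamma$ closed under successors, and $\Psi$ is a function on $\Sigma$ whose bends are zero at the walls with type in $R$ and positive at all other walls. One such pair has $\Psi=0$ and $R$ the set of all vertices. It suffices to show that a non-empty $R$ can always be made smaller.

By Proposition~\ref{prop:acyclic} and Lemma~\ref{lem:flag}, the flows $\xi_j$ of the walls $j\in R$ of $L$ span a constant rational subspace $U$ in each frame $\lambda_\tau$. We claim that, possibly after exchanging $K$ and $L$, there are a chamber $\tau$ and a function $\theta$ on $K$ which, in the frame $\lambda_\tau$, is convex and $U$-invariant and bends at some wall in $R$.

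If there is no arrow inside $R$, then the walls in $R$ have no successors, so their flows vanish. We may assume that $R$ contains a wall of $K$, and take $\theta$ strictly convex.

Otherwise, order $R$ so that all arrows go forward, and take the first element that has a predecessor in $R$. We may assume that it is a wall $j$ of $L$. No wall $e$ of $Z_j$ has a predecessor in $R$. For $e\in R$ this follows from the choice of $j$, and for $e\notin R$ it holds because $R$ is closed under successors. So $\phi_j$ is affine along $U$ in a frame $\lambda_\tau$ at an end of $j$. Lemma~\ref{lem:convex} gives a function $\theta$ that bends on all of $Z_j$, and $Z_j$ contains a wall in $R$. This proves the claim.

Extend $\theta$ by zero on $L$. For a wall $g\in R$ of $L$ we have $\xi_g\theta=0$, so by \eqref{eq:extend} $\theta$ does not bend at the walls of type $g$. Now let $e\in R$ be a wall of $K$. By \eqref{eq:bend}, when the frame changes across a wall $g$ of $L$, the bend of $\theta$ at $e$ changes by $\pm(\delta_e\phi_g)(\xi_g\theta)$. This is zero, because $\delta_e\phi_g\ne0$ implies $g\in R$. So $\theta$ has the same non-negative bend at all walls of type $e$.

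Let $R'$ be obtained from $R$ by removing the walls of $K$ at which this bend is positive. These walls are tangent to $U$, so they have no predecessor in $R$, and $R'$ is closed under successors. For small $\varepsilon>0$, the pair $(\Psi+\varepsilon\theta,R')$ is as required.
\end{proof}

\begin{proposition}\label{prop:wedge}
If $K$ is SCD, then every complete non-singular fan over $\wed_vK$ has a strictly convex function.
\end{proposition}

\begin{proof}
Subdivide the cone $\{v_1,v_2\}$ by the vector $\Lambda(v)=\Lambda(v_1)+\Lambda(v_2)$. The result is a non-singular fan over $K\ast\partial I$. By Section~\ref{sec:join}, the two projections $\lambda_1$ and $\lambda_2$ are joined by a shear $(u,\phi)$ with $u=\lambda_1(v)$.

Let $\psi_0$ be strictly convex in $\lambda_1$, with $\psi_0(v)=0$. By Lemma~\ref{lem:convex} there is a convex $u$-invariant function $\theta$ that bends on the whole sheet of $\phi$. By \eqref{eq:bend}, $\theta$ has the same bends in both frames, and so does $\psi_0$ off the sheet. Hence $\psi=\psi_0+M\theta$ is strictly convex in both frames for large $M$, and $\psi(v)=0$.

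Define $\Psi$ on $\wed_vK$ by $\Psi(v_1)=\Psi(v_2)=0$ and $\Psi=\psi$ on the other vertices. At a wall containing $v_i$, the bend of $\Psi$ is a bend of $\psi$ in the projection $\lambda_i$, so it is positive. The remaining walls are the chambers $\sigma$ of $K$ that do not contain $v$. There the bend is $\psi(v)-(d\psi|_\sigma)(u)$, which is positive by the strict convexity of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ and $Y$ are toric manifolds over $K$ and $L$, then $X\times Y$ is one over $K\ast L$. The canonical extension of $X$ is a toric manifold over $\wed_vK$ whose two projections are both $X$; see \cite{Ew,CP1}. Together with Propositions~\ref{prop:join} and~\ref{prop:wedge}, this proves the ``if'' parts.

Conversely, suppose that $K\ast L$ or $\wed_vK$ is SCD. Taking invariant subvarieties shows that $K$ and $L$, respectively $K$, support toric manifolds. By the constructions above, each of these toric manifolds is a closed subvariety of a toric manifold over $K\ast L$, respectively $\wed_vK$. It is therefore projective.
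\end{proof}

\section{The Counterexample: a proof of Theorem~\ref{thm:example}}\label{sec:example}

For $t\in\{0,1\}$, let $\lambda_t(1),\dots,\lambda_t(9)$ be the columns of the matrix
\[
\begin{pmatrix}
0&0&1&1&0&0&-1&-1&-1\\
0&0&0&1&1&-1&0&1&1\\
1&-1&0&t&0&-1&0&1&2
\end{pmatrix},
\]
and put $(h_1,\dots,h_9)=(6,0,17,18,2,0,0,3,5)$. Consider the polytope
\[
Q_t=\{p\in\R^3\mid\langle\lambda_t(i),p\rangle\le h_i\text{ for all }i\}.
\]
Each point in the following table satisfies the three indicated inequalities with equality, and the other six strictly.
\[
\begin{array}{cl@{\qquad}cl@{\qquad}cl}
134&(17,1-6t,6)&234&(17,1,0)&578&(0,2,1)\\
145&(16-6t,2,6)&245&(16,2,0)&589&(1,2,2)\\
159&(9,2,6)&257&(0,2,0)&789&(0,1,2)\\
169&(1,-6,6)&267&(0,0,0)&679&(0,-5,5)\\
136&(17,-6,6)&236&(17,0,0)&&
\end{array}
\]
The fourteen triples are the facets of a simplicial $2$-sphere $K$, so these points are all the vertices of $Q_t$. Each triple of columns has determinant $\pm1$. Hence $\lambda_0$ and $\lambda_1$ define projective toric manifolds over $K$.

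Let $1_1$ and $1_2$ be the new vertices of $\wed_1K$. Define
\[
\Lambda(1_1)=(0,0,0,1),\qquad\Lambda(1_2)=(0,0,1,-1),\qquad\Lambda(4)=(1,1,0,1),
\]
and $\Lambda(i)=(\lambda_0(i),0)$ for the other vertices. The quotients by $\Lambda(1_1)$ and $\Lambda(1_2)$ send $(x,y,z,w)$ to $(x,y,z)$ and $(x,y,z+w)$, so the two projections are $\lambda_0$ and $\lambda_1$. By \cite[Theorem~1.1]{CP1}, a characteristic map over a wedge defines a complete non-singular fan if both of its projections do. Thus $\Lambda$ defines a toric manifold of dimension $4$ with ten rays, and hence of Picard number $6$.

Its ray generators satisfy
\begin{align*}
\Lambda(3)+\Lambda(5)&=\Lambda(1_2)+\Lambda(2)+\Lambda(4),\\
\Lambda(4)+\Lambda(6)&=\Lambda(1_1)+\Lambda(2)+\Lambda(3),\\
\Lambda(1_1)+\Lambda(1_2)+\Lambda(7)&=\Lambda(6)+\Lambda(9),\\
2\Lambda(2)+\Lambda(9)&=\Lambda(5)+\Lambda(7).
\end{align*}
In each line, the vertices on the right form a face of $\wed_1K$ and those on the left do not. If $\Psi$ were a strictly convex function, then replacing $\Lambda$ by $\Psi$ would make each left side strictly larger than the corresponding right side. But each vertex occurs with the same total coefficient on the left as on the right, so the sum of the four inequalities would read $0>0$. The toric manifold is therefore not projective. \qed

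\end{document}
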